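\documentclass[a4paper]{amsart}
\usepackage{fullpage,mathtools,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newlist{enua}{enumerate}{1}
\setlist[enua]{label={\upshape(\arabic*)},nosep}
\newlist{enur}{enumerate}{1}
\setlist[enur]{label={\upshape(\roman*)},nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\newtheorem{setupa}[thma]{Setup}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\LSpec}{LSpec}
\DeclareMathOperator{\LSupp}{LSupp}
\DeclareMathOperator{\LAss}{LAss}
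\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\torf}{\mathsf{torf}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}
\newcommand{\V}{\mathrm V}\newcommand{\E}{\mathsf E}
\newcommand{\tor}{\mathrm{tor}}\newcommand{\noeth}{\mathrm{noeth}}
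\newcommand{\inj}{\hookrightarrow}\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\ol}{\overline}\newcommand{\imply}{\Rightarrow}

\begin{document}
\title[Residue categories and classification of subcategories]{Residue categories of symmetric monoidal abelian categories and classification of subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the torsion classes and torsion-free classes compatible with the tensor structure in any symmetric monoidal closed noetherian abelian category with enough Schur-finite dualizable objects. There is no restriction on the characteristic. The torsion-free classes correspond to arbitrary sets of prime ideals of the unit object. The torsion classes are governed by its idempotent ideals, and all of them are Serre subcategories if and only if every idempotent ideal is a direct summand.

In particular, Saito's classification of torsion-free classes by the orbit atom spectrum holds without its extra hypothesis on associated atoms. We also treat Mackey functors and arbitrary noetherian algebraic stacks, and we show that Schur-finiteness cannot be omitted.
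\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $R$ be a commutative noetherian ring. In the category of finitely generated $R$-modules, Serre subcategories correspond to specialization-closed subsets of $\Spec R$ by Gabriel \cite{Gab}, and torsion-free classes correspond to all subsets by Takahashi \cite{Tak}. Several weaker closure conditions give nothing new. A subcategory closed under cokernels and extensions is a Serre subcategory, and one closed under images and extensions is a torsion-free class \cite{Tak,SW,IMST,Eno}. Versions for noetherian algebras and for schemes are given in \cite{IK,CoSt,Sai25}.

Saito \cite{Sai26} recently carried these theorems over to a monoidal setting. He considers a locally noetherian Grothendieck category $\cA$ with a symmetric monoidal closed structure, subject to the following condition.
\begin{description}
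\item[(L)] The unit is finitely presented, and $\cA$ is generated by a set of \emph{invertible-filtered} objects, that is, finite iterated extensions of invertible objects.
\end{description}
A subcategory is called \emph{L-closed} if it is stable under tensoring with invertible objects. Saito shows that the closure conditions collapse as above for L-closed subcategories of the category $\cA_\noeth$ of noetherian objects \cite[Corollary 5.3]{Sai26}. He also classifies the L-closed torsion-free classes by the subsets of $\LSpec\cA$, the quotient of Kanda's atom spectrum \cite{Kan} by the Picard group \cite[Theorem 5.5]{Sai26}. This classification needs a further hypothesis on supports and associated atoms:
\begin{description}
\item[($*$)] If $M\in\cA$ and $x\in\LSupp M$, then $\ol{\{x\}}$ meets $\LAss M$.
\end{description}

Two problems remain. The first is whether ($*$) is needed. The second, raised in \cite[\S1.2]{Sai26}, is to go beyond (L), which already excludes the complex representations of a nonabelian finite group. Saito suggests that tensor torsion classes should be Serre subcategories in greater generality, and that a different spectrum may be required. We show that ($*$) is superfluous. We then give both classifications in a much larger class of categories, within which we determine exactly when all tensor torsion classes are Serre subcategories.

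\subsection{Main results}
Let $\cC$ be a symmetric monoidal closed noetherian abelian category, with unit $I$ and internal Hom $[-,-]$. Subobjects of $I$ are called \emph{ideals}. They can be multiplied, and our spectrum is the set $\Spec I$ of prime ideals. To each prime $\pp$ we attach a \emph{residue category} $\cK(\pp)$, which is a category of the same kind with simple unit. For modules over $R$, it is the category of finite-dimensional vector spaces over the residue field.

Write $\torf_{\Hom}\cC$ for the poset of torsion-free classes that are \emph{Hom ideals}, that is, stable under all functors $[M,-]$. Our first result needs no assumption on $\cC$. It is modelled on a theorem of Iyama and Kimura for noetherian algebras \cite[Theorem 1.1]{IK}.

\begin{thma}[cf.\ Theorem \ref{thm:local-global}]\label{thm:A}
There is an isomorphism of posets
\[
\torf_{\Hom}\cC\ \cong\prod_{\pp\in\Spec I}\torf_{\Hom}\cK(\pp).
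\]
\end{thma}

Let $k(\pp)$ be the endomorphism field of the unit of $\cK(\pp)$, and let $D(\pp)\in\cK(\pp)$ be the fiber of an object $D$. We call $D$ \emph{Schur-finite} if, for each $\pp$, the group algebra $k(\pp)\fS_n$ of some symmetric group acts unfaithfully on $D(\pp)^{\otimes n}$. For instance, it suffices that $D^{\otimes n}$ is killed by an element of $\End(I)[\fS_n]$ having an invertible coefficient.

\begin{setupa}\label{setup}
Every object of $\cC$ is a quotient of a Schur-finite dualizable object.
\end{setupa}

This holds for $\cA_\noeth$ under (L). It also holds for Mackey functors, and for noetherian module categories over commutative algebras in symmetric tensor categories of moderate growth. The main point is that Setup \ref{setup} forces all residue categories to be rigid (Theorem \ref{thm:rigid}).

Let $\Ass M$ (resp.\ $\Supp M$) be the set of primes that are annihilators of subobjects (resp.\ quotients) of $M$. Let $\V(\fa)$ be the set of primes containing an ideal $\fa$. An ideal $\ft$ is \emph{idempotent} if $\ft^2=\ft$.

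\begin{thma}[cf.\ Corollary \ref{cor:torf} and Theorem \ref{thm:tors}]\label{thm:C}
Assume Setup \ref{setup}.
\begin{enua}
\item Taking associated primes gives an isomorphism from $\torf_{\Hom}\cC$ to the power set of $\Spec I$.
\item Taking supports gives an isomorphism from the poset of tensor torsion classes to the poset of unions of sets $\V(\fa)\setminus\V(\ft)$, where $\fa$ is any ideal and $\ft$ is an idempotent ideal.
\end{enua}
\end{thma}

Call a subcategory \emph{D-closed} if it is stable under tensoring with dualizable objects. The other terms in the next statement are recalled in \S\ref{ss:subcat}.

\begin{thma}[cf.\ Theorem \ref{thm:Serre}]\label{thm:D}
Under Setup \ref{setup}, the following are equivalent:
\begin{enur}
\item Every idempotent ideal is a direct summand of $I$.
\item Every tensor torsion class is a Serre subcategory.
\item Every D-closed CE-closed subcategory is a Serre subcategory.
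\item Every D-closed IE-closed subcategory is a torsion-free class.
\end{enur}
\end{thma}

In Saito's setting we obtain the following.

\begin{thma}[cf.\ Theorem \ref{thm:L}]\label{thm:E}
Suppose that $\cA$ satisfies {\upshape(L)}. Then $\cA_\noeth$ satisfies Setup \ref{setup} and the conditions of Theorem \ref{thm:D}, there is a natural bijection $\Spec I\to\LSpec\cA$, and {\upshape($*$)} holds automatically. In particular, the L-closed torsion-free classes of $\cA_\noeth$ always correspond bijectively to the subsets of $\LSpec\cA$.
\end{thma}

Two examples mark the limits of these results. For Mackey functors of a nontrivial finite group, Setup \ref{setup} holds but the conditions of Theorem \ref{thm:D} fail. Thus Takahashi's classification is more robust than the collapse of closure conditions. If the word ``Schur-finite'' is deleted from Setup \ref{setup}, then Theorem \ref{thm:D} and both parts of Theorem \ref{thm:C} become false. In fact $\torf_{\Hom}\cC$ need not be a power set at all, so no other choice of spectrum can help (Proposition \ref{prp:Delannoy}). This counterexample rests on the description of the second Delannoy category by Coulembier and Snowden \cite{CSn}.

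\medskip\noindent\textbf{Organization.}
In \S\ref{s:pre} we fix terminology. Residue categories are constructed in \S\ref{s:res}. In \S\ref{s:Schur} we prove the rigidity theorem and the facts on symmetric groups needed for torsion classes. Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:D} are proved in \S\ref{s:class}. Theorem \ref{thm:E} and the examples are in \S\ref{s:ex}.

\medskip\noindent\textbf{Conventions.}
The letter $\cC$ always denotes an essentially small symmetric monoidal closed abelian category in which every object is noetherian. Subcategories are full, additive and closed under isomorphisms. In tensor products of morphisms, an object stands for its identity morphism.

\section{Preliminaries}\label{s:pre}
\subsection{Subcategories}\label{ss:subcat}
An extension-closed subcategory is a \emph{torsion class} if it is closed under quotients, a \emph{torsion-free class} if it is closed under subobjects, and a \emph{Serre subcategory} if both hold. It is \emph{CE-closed} (resp.\ \emph{IE-closed}) if it contains the cokernel (resp.\ image) of each morphism between its objects. The wide and ICE-closed subcategories of \cite{Sai26} are CE-closed, and the IKE-closed ones are IE-closed, so Theorem \ref{thm:D} covers them too. A \emph{tensor torsion class} is a torsion class stable under $M\otimes-$ for all $M$.

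An object $D$ is \emph{dualizable} if the canonical morphism
\[
\theta_{D,Y}\colon[D,I]\otimes Y\to[D,Y]
\]
is invertible for every $Y$. We then write $D^\vee=[D,I]$. Strong monoidal functors preserve dualizable objects and their duals. A category is \emph{rigid} if all its objects are dualizable. A surjection $D\surj M$ from a dualizable object induces $D\otimes Y\surj M\otimes Y$ and $[M,Y]\inj D^\vee\otimes Y$.

In a rigid abelian category the tensor product is exact. If moreover the unit is simple, then $X\otimes Y$ and $[X,Y]$ are nonzero for nonzero $X,Y$, because the evaluation $X^\vee\otimes X\to I$ is surjective.

\subsection{Ideals of the unit object}
The notions in this subsection are standard; compare \cite{LS,Cou23}. For an ideal $\fa$ and $M\in\cC$, let $\fa M$ be the image of the action $\mu_M\colon\fa\otimes M\to M$. Then $M/\fa M\cong M\otimes I/\fa$. The product of ideals is commutative and distributes over sums. We have $(\fa\fb)M=\fa(\fb M)$, and $f(\fa M)=\fa f(M)$ for every morphism $f$ with source $M$.

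The \emph{annihilator} $\Ann M$ is the kernel of $I\to[M,M]$. It is the largest ideal that kills $M$, and
\begin{equation}\label{eq:ann}
I/\Ann M\inj[M,M].
\end{equation}
The object $M[\fa]:=[I/\fa,M]$ is the largest subobject of $M$ killed by $\fa$. Whenever $\fa M\subseteq M'\subseteq M$, the action gives an exact sequence
\begin{equation}\label{eq:key}
0\to M[\fa]\to M\to[\fa,M'].
\end{equation}

A proper ideal $\pp$ is \emph{prime} if $\fa\fb\subseteq\pp$ implies $\fa\subseteq\pp$ or $\fb\subseteq\pp$. It suffices to test ideals $\fa,\fb$ containing $\pp$. Every nonzero subobject of $I/\pp$ then has annihilator $\pp$. By noetherian induction, each ideal $\fa$ contains a finite product of members of $\V(\fa)$. In particular, $\V(\fa)$ is a finite union of sets $\V(\pp)$ with $\pp$ prime, and it is nonempty if $\fa\ne I$. We call the sets $\V(\fa)$ \emph{closed}. They are stable under finite unions, since $\V(\fa)\cup\V(\fb)=\V(\fa\fb)$.

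Let $g\colon Y\to D$ be a morphism with $D$ dualizable. Its \emph{content} $\fc(g)$ is the image of the adjoint morphism $D^\vee\otimes Y\to I$.

\begin{lem}\label{lem:content}
If an endomorphism $g$ of a dualizable object $D$ satisfies $g^2=Ng$ with $N\in\bZ$, then $N\fc(g)\subseteq\fc(g)^2$.
\end{lem}
\begin{proof}
For any $h\colon Y\to D$, the composite $Y\to D\otimes I/\fa$ is adjoint to $D^\vee\otimes Y\to I/\fa$. So $\fc(h)\subseteq\fa$ if and only if $\Ima h\subseteq\fa D$. Now $\Ima g^2\subseteq g(\fc(g)D)=\fc(g)\Ima g\subseteq\fc(g)^2D$, and $\fc(g^2)=N\fc(g)$.
\end{proof}

\section{Residue categories}\label{s:res}
Fix a prime $\pp$, and let $\cC_{/\pp}$ be the subcategory of objects killed by $\pp$. It is closed under subquotients, tensor products and internal Homs, and it is symmetric monoidal closed with unit $I/\pp$. Since $\pp$ is prime,
\[
\cN_\pp:=\{M\in\cC\mid\Ann M\supsetneq\pp\}
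\]
is a Serre subcategory of $\cC_{/\pp}$.

\begin{dfn}
The \emph{residue category} at $\pp$ is the Serre quotient $\cK(\pp):=\cC_{/\pp}/\cN_\pp$. We denote the quotient functor by $Q$.
\end{dfn}

\begin{prp}\label{prp:res}
The category $\cK(\pp)$ is a symmetric monoidal closed noetherian abelian category with simple unit. The functor $Q$ preserves tensor products and internal Homs.
\end{prp}
\begin{proof}
The functor $Q$ is the localization at the class of morphisms with kernel and cokernel in $\cN_\pp$. We claim that this class is stable under $L\otimes-$, $[L,-]$ and $[-,L]$ for $L\in\cC_{/\pp}$.

Call $g\colon\fa\otimes N\to M$ an \emph{$\fa$-inverse} of $f\colon M\to N$ if $g\circ(\fa\otimes f)=\mu_M$ and $f\circ g=\mu_N$. If it exists, then $\fa$ kills the kernel and the cokernel of $f$. Conversely, an injection whose cokernel is killed by $\fa$ has an $\fa$-inverse, obtained by factoring $\mu_N$ through $f$. A surjection whose kernel is killed by $\fa$ has one, obtained by factoring $\mu_M$ through $\fa\otimes f$.

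By adjunction, an $\fa$-inverse is a morphism $\fa\to[N,M]$ whose two composites with $f$ are the canonical morphisms to $[M,M]$ and $[N,N]$. Hence its existence is preserved by $\cC$-enriched functors of either variance, and in particular by the three functors above. The claim follows by factoring a morphism through its image.

Therefore the two bifunctors descend to $\cK(\pp)$, together with the coherence isomorphisms and the units and counits of the adjunctions. Subobjects of $QM$ come from subobjects of $M$, so $\cK(\pp)$ is noetherian. Its unit $Q(I/\pp)$ is nonzero, and it is simple because $I/\fa\in\cN_\pp$ for $\fa\supsetneq\pp$.
\end{proof}

Thus the endomorphism ring $k(\pp)$ of the unit is a field. Its characteristic is called the \emph{characteristic} of $\pp$. Define functors $\cC\to\cK(\pp)$ by
\[
M(\pp):=Q(M/\pp M),\qquad\Gamma_\pp M:=Q(M[\pp]).
\]
The first is right exact, strong symmetric monoidal and essentially surjective. The second is left exact. Put
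\[
\Supp M:=\{\pp\mid M(\pp)\ne0\},\qquad\Ass M:=\{\pp\mid\Gamma_\pp M\ne0\}.
\]
A prime lies in $\Supp M$ (resp.\ $\Ass M$) exactly when it is the annihilator of a quotient (resp.\ subobject) of $M$. So both sets lie in $\V(\Ann M)$. For a subcategory, $\Supp$ and $\Ass$ denote the unions over its objects.

\begin{lem}\label{lem:basic}
Let $\pp$ be a prime.
\begin{enua}
\item $\Gamma_\pp[L,M]\cong[L(\pp),\Gamma_\pp M]$ for all $L,M\in\cC$.
\item If $g$ has dualizable target, then $g(\pp)=0$ if and only if $\fc(g)\subseteq\pp$. In particular, for a prime number $\ell$, the primes of characteristic $\ell$ form the set $\V(\ell I)$.
\item If $\pp\supseteq\Ann M$, then $\pp$ contains a member of $\Ass M$ and a member of $\Supp M$. In particular, both sets are nonempty when $M\neq0$.
\end{enua}
\end{lem}
\begin{proof}
(1): Since $I/\pp\otimes I/\pp\cong I/\pp$, we have $[I/\pp,[L,M]]\cong[L/\pp L,M[\pp]]$. Apply $Q$.

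(2): The adjoint of $g(\pp)$ has image $Q((\fc(g)+\pp)/\pp)$.

(3): Among the annihilators of subobjects of $M$ that lie in $\pp$, choose a maximal one, $\qq=\Ann N$. Suppose that $\fa\fb\subseteq\qq$ with $\fa,\fb\supsetneq\qq$. The ideal $\fd=\Ann(\fb N)$ contains $\fa$, and $\fd'=\Ann(\fd N)$ contains $\fb$. By maximality neither lies in $\pp$. But $\fd\fd'\subseteq\qq\subseteq\pp$, a contradiction. Hence $\qq$ is prime.

For quotients argue in the same way, with $\fd=\Ann(N/\fa N)$ and $\fd'=\Ann(N/\fb N)$. In this case $\fd\fd'N\subseteq\fa\fb N=0$.
\end{proof}

\section{Schur-finite objects}\label{s:Schur}
In this section $\cK$ is a symmetric monoidal closed abelian category with simple unit $I$, not necessarily noetherian, and $k=\End(I)$. An object $X$ is \emph{Schur-finite} if a nonzero element of some $k\fS_n$ kills $X^{\otimes n}$. Thus $D\in\cC$ is Schur-finite in the sense of the introduction exactly when all its fibers $D(\pp)$ are.

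\subsection{Quotients of Schur-finite dualizable objects are dualizable}
The proof below is a form of Cramer's rule. Etingof and Penneys \cite{EP} also obtain rigidity from a linear relation among permutations. They do so for indecomposable objects $X$ such that the unit is a summand of some $X\otimes Y$.

\begin{thm}\label{thm:rigid}
Every quotient of a Schur-finite dualizable object of $\cK$ is dualizable. Consequently, under Setup \ref{setup} every residue category of $\cC$ is rigid.
\end{thm}
\begin{proof}
Let $X\xrightarrow{f}D\xrightarrow{\pi}M\to0$ be exact, with $D$ Schur-finite and dualizable. We may assume $f\ne0$. Choose $m$ minimal such that $a\circ f^{\otimes(m+1)}=0$ for some nonzero $a\in k\fS_{m+1}$. Then $m\ge1$. Let $a_0$ be the part of $a$ supported on the stabilizer $\fS_m$ of the last letter. After multiplying $a$ on the left by a permutation, we may assume $a_0\ne0$. By minimality,
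\[
d:=a_0\circ f^{\otimes m}\colon X^{\otimes m}\to D^{\otimes m}
\]
is nonzero.

Any $\sigma\in\fS_{m+1}\setminus\fS_m$ has the form $\alpha\,(m\ \ m{+}1)\,\beta$ with $\alpha,\beta\in\fS_m$. The symmetry $\tau$ satisfies $\tau_{D,D}\circ(f\otimes f)=(D\otimes f)\circ\tau_{X,D}\circ(X\otimes f)$. It follows that
\[
\sigma\circ f^{\otimes(m+1)}=(D^{\otimes m}\otimes f)\circ w_\sigma\circ(X^{\otimes m}\otimes f),
\]
where $w_\sigma=(\alpha\otimes X)\circ(f^{\otimes(m-1)}\otimes\tau_{X,D})\circ(\beta\otimes D)$. The relation $a\circ f^{\otimes(m+1)}=0$ therefore reads
\[
d\otimes f=(D^{\otimes m}\otimes f)\circ w\circ(X^{\otimes m}\otimes f)
\]
for some $w\colon X^{\otimes m}\otimes D\to D^{\otimes m}\otimes X$. Put $U=(D^{\otimes m})^\vee\otimes X^{\otimes m}$, and let $\delta\colon U\to I$ and $h\colon U\otimes D\to X$ be adjoint to $d$ and $w$. Then
\[
\delta\otimes f=f\circ h\circ(U\otimes f).
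\]
Moreover $\delta$ is surjective, since it is nonzero and $I$ is simple. The morphism $\delta\otimes D-f\circ h$ vanishes on the image of $U\otimes f$. So it induces
\[
s\colon U\otimes M\to D\quad\text{with}\quad\pi\circ s=\delta\otimes M.
\]

For any object $Y$, precomposition with $\pi$ and with $s$ gives a commutative diagram
\[
\begin{array}{ccccc}
U\otimes[M,I]\otimes Y&\longrightarrow&U\otimes[D,I]\otimes Y&\longrightarrow&[M,I]\otimes Y\\[2pt]
\Big\downarrow{\scriptstyle U\otimes\theta_{M,Y}}&&\Big\downarrow{\scriptstyle\cong}&&\Big\downarrow{\scriptstyle\theta_{M,Y}}\\[6pt]
U\otimes[M,Y]&\longrightarrow&U\otimes[D,Y]&\longrightarrow&[M,Y].
\end{array}
\]
The composite of each row is $\delta\otimes\mathrm{id}$. The lower composite is surjective and factors through $\theta_{M,Y}$, so $\theta_{M,Y}$ is surjective. Let $K$ be its kernel. The upper composite vanishes on $U\otimes K$ by the left square, and it also maps $U\otimes K$ onto $K$. Hence $K=0$, and $M$ is dualizable.

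Under Setup \ref{setup}, every object of $\cK(\pp)$ is a quotient of $D(\pp)$ for some Schur-finite dualizable $D$. This gives the last assertion.
\end{proof}

\begin{rmk}
Let $A$ be a simple commutative ind-algebra in a symmetric tensor category of moderate growth (see \S\ref{ss:alg}). By Theorem \ref{thm:rigid}, all finitely generated $A$-modules are dualizable, so all $A$-modules are flat. Coulembier and Sherman \cite{CSh} prove this absolute flatness under additional hypotheses on the tensor category. See also \cite{CSZ} for algebras in finite tensor categories.
\end{rmk}

\subsection{Idempotents of symmetric groups}
In this subsection $\cK$ is rigid, $\ell$ is a prime number, and $k$ has characteristic $0$ or $\ell$. For $X\in\cK$, put
\[
\E_\ell(X):=\coprod_{n\ge0}\{e\in\bZ_{(\ell)}\fS_n\mid e^2=e,\ e\text{ does not kill }X^{\otimes n}\}.
\]
This is a variant of the inductive system that Coulembier attaches to $X$ in \cite{Cou24}. We write $\E_\ell(r|s)$ for its value on the super vector space $\bQ^{r|s}$.

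For a partition $\lambda$ of $n$, let $\bS_\lambda$ be the Schur functor in characteristic zero, and let $e_\lambda\in\frac1{n!}\bZ\fS_n$ be the central idempotent of its character.

\begin{fct}[\cite{BR,Del,JK}]\label{fct:sym}\
\begin{enua}
\item $\bS_\lambda(\bQ^{r|s})\ne0$ if and only if $\lambda_{r+1}\le s$.
\item The standard polytabloids form a basis of the Specht module $S^\lambda$ over any field.
\item If $\lambda$ is an $\ell$-core, then $e_\lambda\in\bZ_{(\ell)}\fS_n$ and $e_\lambda k\fS_n\cong\End_k(S^\lambda)$.
\end{enua}
\end{fct}

For $c\ge1$, let $\nu(c)$ be the partition formed by the positive terms of $c,\ c-(\ell-1),\ c-2(\ell-1),\dots$. Its first-column hook lengths are $b,b+\ell,b+2\ell,\dots$ for some $0<b<\ell$. So $\nu(c)$ and its conjugate are $\ell$-cores.

We also use that $\bZ_{(\ell)}\fS_n$ is semiperfect. Indeed, an idempotent modulo the radical lifts to $\bZ_\ell\fS_n$. The lift can be approximated $\ell$-adically by idempotents of $\bQ\fS_n$, because this algebra is a product of matrix algebras over $\bQ$.

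\begin{lem}\label{lem:strict}
If $X$ is Schur-finite and $W\subsetneq X$, then $\E_\ell(W)\subsetneq\E_\ell(X)$.
\end{lem}
\begin{proof}
The inclusion holds because $W^{\otimes n}\subseteq X^{\otimes n}$.

We first find a nonzero idempotent outside $\E_\ell(X)$; this is close to Formanek's theorem that $k\fS_\infty$ is semiprimitive \cite{For}. Let $0\ne a\in k\fS_j$ kill $X^{\otimes j}$. Take $\nu=\nu(c)$ with at least $j$ rows, and let $\fS_j$ act on the last $j$ of the $|\nu|$ letters. Every row of $\nu$ ends in a removable box, so some standard tableau has these $j$ letters in removable boxes. Its $\fS_j$-translates are distinct standard tableaux. Hence $a$ acts nontrivially on $S^\nu$. By Fact \ref{fct:sym} (3), $e_\nu$ lies in the two-sided ideal generated by $a$, so it kills $X^{\otimes|\nu|}$.

Write $R=\bZ_{(\ell)}$. Choose $n$ minimal such that a nonzero idempotent $e\in R\fS_n$ kills $X^{\otimes n}$. Then $n\ge1$. The filtration $W\subseteq X$ yields an equivariant subquotient
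\[
\bigoplus_{i=1}^nW^{\otimes(i-1)}\otimes(X/W)\otimes W^{\otimes(n-i)}\cong\bigl(R\fS_n\otimes_{R\fS_{n-1}}W^{\otimes(n-1)}\bigr)\otimes X/W
\]
of $X^{\otimes n}$. As $X/W\ne0$, we get $eR\fS_n\otimes_{R\fS_{n-1}}W^{\otimes(n-1)}=0$. Now $eR\fS_n$ is a nonzero finitely generated projective right module over the semiperfect ring $R\fS_{n-1}$. So it has a summand isomorphic to $e'R\fS_{n-1}$ for a nonzero idempotent $e'$. Then $e'\notin\E_\ell(W)$, whereas $e'\in\E_\ell(X)$ by the minimality of $n$.
\end{proof}

The next lemma is essentially due to Deligne \cite{Del}. We include a proof that works over any field of characteristic zero.

\begin{lem}\label{lem:type}
Suppose that $k$ has characteristic zero and $X$ is Schur-finite. There are unique integers $r,s\ge0$ such that $\bS_\lambda X\ne0$ if and only if $\lambda_{r+1}\le s$. In particular, $\E_\ell(X)=\E_\ell(r|s)$ for every $\ell$.
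\end{lem}
We call $(r|s)$ the \emph{type} of $X$, and $r+s$ its \emph{size}.
\begin{proof}
Let $\Lambda=\{\lambda\mid\bS_\lambda X\ne0\}$. We use the Littlewood--Richardson decomposition $\bS_\lambda\otimes\bS_\mu\cong\bigoplus_\nu\bS_\nu^{\oplus c^\nu_{\lambda\mu}}$. It shows that $\Lambda$ is closed under subdiagrams, and that for $\lambda,\mu\in\Lambda$ there is $\nu\in\Lambda$ with $c^\nu_{\lambda\mu}\ne0$. Such a $\nu$ contains $\lambda$ and $\mu$. Thus $\Lambda$ consists of all finite subdiagrams of its union $Y$.

Since $X$ is Schur-finite, $Y$ is not the whole quadrant. Hence it has finitely many infinite rows and columns, say $r$ and $s$, and only finitely many boxes outside them. Let $\gamma(\lambda)$ be the number of boxes of $\lambda$ outside the first $r$ rows and the first $s$ columns. Then $\gamma$ is bounded on $\Lambda$.

Place $\bQ^{r|s}$ in degree $0$ and an infinite-dimensional even space $H$ in degree $1$. By Fact \ref{fct:sym} (1), $\gamma(\lambda)$ is the lowest degree occurring in
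\[
\bS_\lambda(\bQ^{r|s}\oplus H)=\bigoplus_{\alpha\subseteq\lambda}\bS_\alpha(\bQ^{r|s})\otimes\bS_{\lambda/\alpha}H.
\]
So $c^\nu_{\lambda\mu}\ne0$ implies $\gamma(\nu)\ge\gamma(\lambda)+\gamma(\mu)$. Boundedness now forces $\gamma=0$ on $\Lambda$.
\end{proof}

\begin{lem}\label{lem:size}
If $\E_\ell(r|s)\subseteq\E_\ell(r'|s')$, then $r+s\le r'+s'$. If the inclusion is strict, so is the inequality.
\end{lem}
\begin{proof}
By Fact \ref{fct:sym}, we have $e_{\nu(c)}\in\E_\ell(r|s)$ if and only if $c\le(\ell-1)r+s$. Using also the conjugate partitions, we obtain
\[
(\ell-1)r+s\le(\ell-1)r'+s',\qquad r+(\ell-1)s\le r'+(\ell-1)s'.
\]
Adding gives $r+s\le r'+s'$. Suppose that equality holds. Then both displayed inequalities are equalities, and $(r,s)=(r',s')$ if $\ell>2$. If $\ell=2$, then $\E_2(r|s)$ depends only on $r+s$. Indeed, an idempotent kills the lattice $(\bZ_{(2)}^{r|s})^{\otimes n}$ if and only if it kills its reduction modulo $2$, where the signs disappear.
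\end{proof}

\section{Classifying subcategories}\label{s:class}
\subsection{Classifying Hom ideal torsion-free classes}
For a subcategory $\cF$ of $\cC$, let $\Gamma_\pp\cF$ be its essential image under $\Gamma_\pp$.

\begin{thm}\label{thm:local-global}
The assignments
\[
\cF\mapsto(\Gamma_\pp\cF)_\pp,\qquad(\cG_\pp)_\pp\mapsto\{M\mid\Gamma_\pp M\in\cG_\pp\text{ for all }\pp\}
\]
are mutually inverse isomorphisms between $\torf_{\Hom}\cC$ and $\prod_\pp\torf_{\Hom}\cK(\pp)$.
\end{thm}
\begin{proof}
For $M\in\cC_{/\pp}$, let $M_\tor$ be its largest subobject in $\cN_\pp$, and put $\ol M=M/M_\tor$. Every nonzero subobject of $\ol M$ has annihilator $\pp$. Let $\cF\in\torf_{\Hom}\cC$.

\emph{Step 1: if $M\in\cC_{/\pp}$ and $QM$ embeds in an object of $\Gamma_\pp\cF$, then $\ol M\in\cF$.}
That object has the form $QX$ with $X\in\cF\cap\cC_{/\pp}$. For $\fa=\Ann X_\tor$ we have $X[\fa]=X_\tor$. So \eqref{eq:key} embeds $\ol X$ in $[\fa,X]$, and $\ol X\in\cF$. The injection $Q\ol M\to Q\ol X$ is represented by a morphism $M'\to\ol X$, where $M'\subseteq\ol M$ and $\fb:=\Ann(\ol M/M')\supsetneq\pp$. Its kernel lies in $\cN_\pp$, and is therefore zero. Thus $M'\in\cF$. Since $\ol M[\fb]=0$, the sequence \eqref{eq:key} embeds $\ol M$ in $[\fb,M']\in\cF$.

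\emph{Step 2: the assignments are well defined.}
By Step 1 and Lemma \ref{lem:basic} (1), $\Gamma_\pp\cF$ is a Hom ideal closed under subobjects. Any short exact sequence in $\cK(\pp)$ is isomorphic to the image of a short exact sequence $0\to L\to M\to N\to0$ in $\cC_{/\pp}$. Suppose that $QL,QN\in\Gamma_\pp\cF$. By Step 1, both $\ol N$ and the kernel of $\ol M\surj\ol N$ lie in $\cF$. Hence so does $\ol M$, and $\Gamma_\pp\cF$ is closed under extensions. The second assignment is well defined by the left exactness of $\Gamma_\pp$ and Lemma \ref{lem:basic} (1). Both preserve inclusions.

\emph{Step 3: every family is recovered.}
Let $(\cG_\pp)_\pp$ be given, and let $M\in\cC_{/\pp}$ satisfy $QM\in\cG_\pp$. Then $\Gamma_\pp\ol M\cong QM$, and $\Gamma_\qq\ol M=0$ for $\qq\ne\pp$. So $\ol M$ lies in the associated class, whose image under $\Gamma_\pp$ is therefore $\cG_\pp$.

\emph{Step 4: $\cF$ is recovered.}
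Let $\cF'\supseteq\cF$ be the class associated with $(\Gamma_\pp\cF)_\pp$. Suppose that $\cF'\ne\cF$, and choose $M\in\cF'\setminus\cF$ with maximal annihilator $\pp$. Any subobject of $M$ with a larger annihilator lies in $\cF$.

Assume that $\fa\fb\subseteq\pp$ with $\fa,\fb\supsetneq\pp$. The subobjects $M[\fa]$ and $\fa M$ are killed by $\fa$ and $\fb$ respectively, so they lie in $\cF$. Then \eqref{eq:key} with $M'=\fa M$ gives $M\in\cF$, which is false. Hence $\pp$ is prime. Now $M_\tor\in\cF$ by maximality, and $\ol M\in\cF$ by Step 1. Thus $M\in\cF$, a contradiction.
\end{proof}

\begin{cor}\label{cor:torf}
The following are equivalent:
\begin{enur}
\item The maps $\cF\mapsto\Ass\cF$ and $\Phi\mapsto\{M\mid\Ass M\subseteq\Phi\}$ are inverse bijections between $\torf_{\Hom}\cC$ and the power set of $\Spec I$.
\item The poset $\torf_{\Hom}\cC$ is isomorphic to the power set of some set.
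\item For each $\pp$, the only Hom ideal torsion-free classes of $\cK(\pp)$ are $0$ and $\cK(\pp)$.
\end{enur}
They hold if all residue categories are rigid, and in particular under Setup \ref{setup}.
\end{cor}
\begin{proof}
Theorem \ref{thm:local-global} gives (iii)$\imply$(i), and (i)$\imply$(ii) is clear. Every nonzero member of $\torf_{\Hom}\cK(\pp)$ contains the simple unit, by \eqref{eq:ann}. If (ii) holds, then each factor $\torf_{\Hom}\cK(\pp)$ is a complemented lattice. A complement of a nonzero member must be zero, so (iii) holds. Finally, if $\cK(\pp)$ is rigid, a Hom ideal containing the unit contains every object $X\cong(X^\vee)^\vee$.
\end{proof}

\subsection{Classifying tensor torsion classes}

\begin{prp}\label{prp:tors}
Suppose that all residue categories are rigid. Then $\cT\mapsto\Supp\cT$ and $\Phi\mapsto\{M\mid\Supp M\subseteq\Phi\}$ are inverse bijections between tensor torsion classes and unions of supports of objects.
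\end{prp}
\begin{proof}
Since the functors $(-)(\pp)$ are right exact and monoidal, $\{M\mid\Supp M\subseteq\Phi\}$ is a tensor torsion class. Its support is $\Phi$ when $\Phi$ is a union of supports.

Let $\cT$ be a tensor torsion class, and let $\Supp M\subseteq\Supp\cT$. Let $N$ be the quotient of $M$ by its largest subobject in $\cT$. For $T\in\cT$ and any $L$ we have $\Hom(L,[T,N])=\Hom(L\otimes T,N)=0$, so $[T,N]=0$. By rigidity and Lemma \ref{lem:basic} (1),
\[
\Ass[L,N]=\Supp L\cap\Ass N\quad\text{for all }L.
\]
Thus $\Ass N$ is disjoint from $\Supp\cT$, which contains $\Supp N$. Taking $L=N$ gives $\Ass[N,N]=\emptyset$. So $N=0$ by Lemma \ref{lem:basic} (3), and $M\in\cT$.
\end{proof}

Supports need not be closed, since Nakayama's lemma can fail. The next proposition shows that idempotent ideals account for every such failure.

\begin{prp}\label{prp:idem}
Assume Setup \ref{setup}, and let $\pp\in\Supp M$. There is an idempotent ideal $\ft$ such that
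\[
\pp\in\V(\pp)\setminus\V(\ft)\subseteq\Supp M.
\]
\end{prp}
\begin{proof}
Choose an exact sequence $X\xrightarrow fD\to M\to0$ with $D$ Schur-finite and dualizable. Then $W:=\Ima f(\pp)$ is a proper subobject of $D(\pp)$. We construct $\V(\ft)$ one characteristic at a time.

Let $\Sigma_0$ be the set of primes of characteristic zero. For a prime number $\ell$, let $\Sigma_\ell$ be the set of primes of characteristic $0$ or $\ell$. By Lemma \ref{lem:basic} (2), a prime contained in a member of $\Sigma_\ell$ lies in $\Sigma_\ell$. Fix a prime number $p$ with $\pp\in\Sigma_p$, and put
\[
b:=\max\{r+s\mid\E_p(r|s)\subseteq\E_p(W)\}.
\]
The pair $(0|0)$ qualifies. The maximum exists because $\E_p(W)$ omits a nonzero idempotent of some $\bZ_{(p)}\fS_n$ by Lemma \ref{lem:strict}, and this idempotent lies in $\E_p(r|s)$ once $r+s\ge n$.

Let $\cE_\ell$ be the finite collection consisting of the sets $\E_\ell(r|s)$ with $r+s\le b$, together with $\E_p(W)$ if $\ell=p$. Define
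\[
Z_\ell:=\{\qq\in\Sigma_\ell\mid\E_\ell(D(\qq))\subseteq E\text{ for some }E\in\cE_\ell\},\qquad Z:=\bigcup_\ell Z_\ell.
\]
By Lemmas \ref{lem:type} and \ref{lem:size} and the choice of $b$, a prime $\qq\in\Sigma_0$ lies in $Z_\ell$ if and only if $D(\qq)$ has size at most $b$. This condition does not depend on $\ell$. Hence $Z\cap\Sigma_\ell=Z_\ell$.

\emph{Step 1: $\pp\notin Z$.}
Lemma \ref{lem:strict} gives $\E_p(W)\subsetneq\E_p(D(\pp))$. So if $\pp\in Z_p$, then
\[
\E_p(r_0|s_0)\subseteq\E_p(W)\subsetneq\E_p(D(\pp))\subseteq\E_p(r|s)
\]
with $r+s\le b=r_0+s_0$. This contradicts Lemma \ref{lem:size}.

\emph{Step 2: $\V(\pp)\setminus\Supp M\subseteq Z$.}
Let $\qq\supseteq\pp$ satisfy $M(\qq)=0$, and choose $\ell$ with $\qq\in\Sigma_\ell$. If $\pp$ has positive characteristic, then $\ell=p$. Otherwise $W$ has a type, of size at most $b$. In both cases $\E_\ell(W)\in\cE_\ell$, so it suffices to show $\E_\ell(D(\qq))\subseteq\E_\ell(W)$.

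For each idempotent $e\in\bZ_{(\ell)}\fS_n$, choose an integer $N_e$ prime to $\ell$ with $N_ee\in\bZ\fS_n$. Let $g_e$ be the endomorphism of $D^{\otimes n}$ given by $N_ee$. If $e\notin\E_\ell(W)$, then $g_e\circ f^{\otimes n}$ has zero fiber at $\pp$. By Lemma \ref{lem:basic} (2), it has zero fiber at $\qq$. Since $f(\qq)$ is surjective, $g_e(\qq)=0$, that is, $e\notin\E_\ell(D(\qq))$.

\emph{Step 3: local equations for $Z$.}
Write $\fa\subseteq_\ell\fb$ if $N\fa\subseteq\fb$ for some integer $N$ prime to $\ell$. This relation is transitive and compatible with finite sums and products. Put
\[
\ft_\ell:=\prod_{E\in\cE_\ell}\ \sum_{e\notin E}\fc(g_e),
\]
where $e$ runs over idempotents of the rings $\bZ_{(\ell)}\fS_n$. Each sum reduces to a finite one, as $I$ is noetherian. Since $g_e^2=N_eg_e$, Lemmas \ref{lem:content} and \ref{lem:basic} (2) give
\begin{equation}\label{eq:local}
\ft_\ell\subseteq_\ell\ft_\ell^2,\qquad Z\cap\Sigma_\ell=\V(\ft_\ell)\cap\Sigma_\ell.
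\end{equation}
In particular, a prime containing a member of $Z$ lies in $Z$. Also $Z\cap\V(\ell I)=\V(\ft_\ell+\ell I)$ is closed.

\emph{Step 4: $Z$ is closed.}
Let $\lambda=(b+1,b,\dots,1)$ and $n=|\lambda|$. Then $\bS_\lambda(\bQ^{r|s})=0$ if and only if $r+s\le b$. Let $\fd$ be the content of $n!\,e_\lambda$ acting on $D^{\otimes n}$. We obtain $\V(\fd)\cap\Sigma_0=Z\cap\Sigma_0$. For $\ell>\max\{n,p\}$, the idempotent $e_\lambda$ lies in $\bZ_{(\ell)}\fS_n$ and in no member of $\cE_\ell$. Hence $Z_\ell\subseteq\V(\fd)$ for these $\ell$.

Write $\V(\fd)=\V(\qq_1)\cup\dots\cup\V(\qq_j)$ with all $\qq_i$ prime. Let $C$ be the union of those $\V(\qq_i)$ with $\qq_i\in\Sigma_0$. Then $C\subseteq Z$. A point of $Z\setminus C$ has positive characteristic, which is either at most $\max\{n,p\}$ or equal to that of some $\qq_i$. So $Z$ is the union of $C$ and finitely many sets $Z\cap\V(\ell I)$. Therefore $Z=\V(\fa)$ for some ideal $\fa$.

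\emph{Step 5: a power of $\fa$ is idempotent.}
If two ideals satisfy $\V(\fb)\cap\Sigma_\ell\subseteq\V(\fb')$, then $(\fb')^m\subseteq_\ell\fb$ for large $m$. Indeed, $\fb$ contains a product of members of $\V(\fb)$, and each of these contains either $\fb'$ or $\ell'I$ for a prime number $\ell'\ne\ell$. Thus \eqref{eq:local} provides, for each $\ell$, integers $m,i\ge1$ with
\[
\fa^m\subseteq_\ell\ft_\ell\subseteq_\ell\ft_\ell^{\,i}\subseteq_\ell\fa^{m+1}.
\]
The ideals $\{N\in\bZ\mid N\fa^m\subseteq\fa^{m+1}\}$ of $\bZ$ increase with $m$, and their union lies in no $\ell\bZ$. So $\fa^m=\fa^{m+1}$ for some $m\ge1$. The ideal $\ft=\fa^m$ is idempotent and $\V(\ft)=Z$. Steps 1 and 2 finish the proof.
\end{proof}

\begin{thm}\label{thm:tors}
Under Setup \ref{setup}, the maps of Proposition \ref{prp:tors} are inverse bijections between tensor torsion classes and unions of sets $\V(\fa)\setminus\V(\ft)$ with $\ft$ idempotent.
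\end{thm}
\begin{proof}
The residue categories are rigid by Theorem \ref{thm:rigid}, and every support is such a union by Proposition \ref{prp:idem}. Conversely, let $\ft$ be idempotent. If $\ft\subseteq\qq$, then $\qq\ft=\ft$, so $\ft(\qq)=0$. If $\ft\not\subseteq\qq$, then $\ft(\qq)\to I(\qq)$ is nonzero. Hence $\V(\fa)\setminus\V(\ft)=\Supp(\ft\otimes I/\fa)$.
\end{proof}

\subsection{When every tensor torsion class is a Serre subcategory}
The passage from torsion classes to CE-closed and IE-closed subcategories below adapts arguments known for commutative rings; see \cite{SW,Eno,KS}.

\begin{thm}\label{thm:Serre}
Under Setup \ref{setup}, the following are equivalent:
\begin{enur}
\item Every idempotent ideal is a direct summand of $I$.
\item Every tensor torsion class is a Serre subcategory.
\item Every D-closed CE-closed subcategory is a Serre subcategory.
\item Every D-closed IE-closed subcategory is a torsion-free class.
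\item $\Supp M=\V(\Ann M)$ for every $M\in\cC$.
\end{enur}
\end{thm}
\begin{proof}
(i)$\imply$(v): If $I=\ft\oplus\ft'$, then the complement of $\V(\ft)$ is $\V(\ft')$. So Proposition \ref{prp:idem} shows that $\pp\in\Supp M$ implies $\V(\pp)\subseteq\Supp M$. Now apply Lemma \ref{lem:basic} (3).

(v)$\imply$(ii): A subobject of $M$ has support inside $\Supp M$, so Proposition \ref{prp:tors} applies.

(ii)$\imply$(i): Let $\ft$ be idempotent, and put $\fa=\Ann\ft$. The objects $M$ with $M\otimes I/\ft=0$ form a tensor torsion class containing $\ft$. A surjection $D\surj\ft$ from a dualizable object gives $I/\fa\inj[\ft,\ft]\inj D^\vee\otimes\ft$. Hence $I/\fa$ lies in this class, that is, $\fa+\ft=I$. Then $\fa\cap\ft=(\fa+\ft)(\fa\cap\ft)\subseteq\fa\ft=0$.

Each of (iii) and (iv) implies (ii), since tensor torsion classes are D-closed, CE-closed and IE-closed. For the converses, assume (ii). We first note that \emph{if $N$ is a nonzero subquotient of $X$, there is a nonzero morphism $D\otimes X\to N$ with $D$ dualizable.} Indeed, $\{M\mid[M,N]=0\}$ is a tensor torsion class not containing $N$. It is a Serre subcategory, so it does not contain $X$. A surjection $D\surj[X,N]$ then gives the morphism.

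(ii)$\imply$(iii): Let $\cX$ be D-closed and CE-closed, and let $X'\subseteq X\in\cX$. Choose $Y\subseteq X'$ maximal with $X/Y\in\cX$. If $Y\ne X'$, take a nonzero morphism $D\otimes X\to X'/Y$. The cokernel of its composite with $X'/Y\inj X/Y$ lies in $\cX$, contrary to maximality. Thus $\cX$ is a D-closed torsion class. It is then a tensor torsion class, and hence a Serre subcategory.

(ii)$\imply$(iv): Let $\cX$ be D-closed and IE-closed, and let $X'\subseteq X\in\cX$. Choose $Y\subseteq X'$ maximal with $Y\in\cX$. If $Y\ne X'$, pull back $X'\surj X'/Y$ along a nonzero morphism $D\otimes X\to X'/Y$. The pullback $P$ is an extension of $D\otimes X$ by $Y$, so it lies in $\cX$. The image of $P\to X$ lies in $\cX$, is contained in $X'$, and strictly contains $Y$. This is a contradiction.
\end{proof}

\section{Examples}\label{s:ex}
\subsection{Categories generated by invertible-filtered objects}
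We recall the notions of \cite{Kan,Sai26}. A nonzero object $H$ of $\cA$ is \emph{monoform} if it shares no nonzero subobject with a proper quotient of itself. A point of $\LSpec\cA$ is a class of monoform objects, where $H$ and $H'$ are identified if $H$ shares a nonzero subobject with $L\otimes H'$ for some invertible $L$. The set $\LAss M$ (resp.\ $\LSupp M$) consists of the classes of monoform subobjects (resp.\ subquotients) of $M$. The sets $\LSupp M$ form an open basis. For an extension, each of $\LAss$ and $\LSupp$ of the middle term lies in the union of those of the outer terms.

Assume (L). By \cite[\S\S2.3, 2.5]{Sai26}, invertible-filtered objects are dualizable and noetherian, and $\cC=\cA_\noeth$ is closed under tensor products and internal Homs. Every object of $\cC$ is a quotient of an invertible-filtered object.

\begin{thm}\label{thm:L}
Suppose that $\cA$ satisfies {\upshape(L)}, and put $\cC=\cA_\noeth$.
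\begin{enua}
\item $\cC$ satisfies Setup \ref{setup}.
\item Sending $\pp$ to the class $x_\pp$ of $I/\pp$ is a bijection $\Spec I\to\LSpec\cA$. For $M\in\cC$, it identifies $\Ass M$ with $\LAss M$, and $\V(\Ann M)$ with $\LSupp M$.
\item The condition {\upshape($*$)} holds.
\item The maps $\cF\mapsto\LAss\cF$ and $\Phi\mapsto\{M\in\cC\mid\LAss M\subseteq\Phi\}$ are inverse bijections between L-closed torsion-free classes of $\cC$ and subsets of $\LSpec\cA$.
\item Every idempotent ideal is a direct summand of $I$.
\end{enua}
\end{thm}
\begin{proof}
(1): Let $D$ be filtered by $r$ invertible objects. Invertible objects of $\cK(\pp)$ are simple, with endomorphism field $k(\pp)$. By right exactness, $D(\pp)^{\otimes n}$ is filtered by at most $r^n$ of them. So $\dim_{k(\pp)}\End(D(\pp)^{\otimes n})\le r^{2n}$, which is less than $n!$ for large $n$.

(2): Let $N,M\in\cC$, and take $D\surj N$ with $D$ invertible-filtered. Then $[N,M]\subseteq[D,M]$. By left exactness of $[-,M]$,
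\begin{equation}\label{eq:filt}
[N,M]\text{ has a finite filtration by subobjects of objects }L\otimes M\text{ with }L\text{ invertible.}
\end{equation}
Hence $\LAss[N,M]\subseteq\LAss M$ and $\LSupp[N,M]\subseteq\LSupp M$.

Comparing annihilators shows that $I/\pp$ is monoform. If $\pp=\Ann N$ with $N\subseteq M$, then $I/\pp\inj[N,N]\inj[N,M]$, so $x_\pp\in\LAss M$. Conversely, if $x_\pp\in\LAss M$, then $M$ contains a nonzero subobject of some $L\otimes I/\pp$, and this subobject has annihilator $\pp$. Therefore
\[
\pp\in\Ass M\iff x_\pp\in\LAss M.
\]
Taking $M=I/\qq$ proves injectivity. Every point is represented by a noetherian monoform object $M$, and $\Ass M\ne\emptyset$; this proves surjectivity.

Since $\LSupp M$ is the union of the sets $\LAss N$ over the quotients $N$ of $M$, it lies in $\V(\Ann M)$. If $\pp\supseteq\Ann M$, then $I/\pp$ is a subquotient of $[M,M]$, so $x_\pp\in\LSupp M$.

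(3): For any $M\in\cA$, the set $\LSupp M$ is the union of the sets $\LSupp M'$ over the noetherian subobjects $M'\subseteq M$. So we may assume $M\in\cC$. By the same remark and (2), the sets $\V(\fa)$ form an open basis of $\LSpec\cA$. Hence $\ol{\{x_\pp\}}=\{x_\qq\mid\qq\subseteq\pp\}$, and ($*$) follows from Lemma \ref{lem:basic} (3).

(4): A Hom ideal is L-closed, and an L-closed torsion-free class is a Hom ideal by \eqref{eq:filt}. Apply (1), (2) and Corollary \ref{cor:torf}.

(5): Let $\ft$ be idempotent. As in the proof of Theorem \ref{thm:Serre}, it suffices to show $\ft+\Ann\ft=I$. Suppose that a prime $\qq$ contains this ideal. By (2), some quotient $N$ of $\ft$ has a monoform subobject $H$ of class $x_\qq$. Dividing $N$ by a maximal subobject meeting $H$ trivially, we make $H$ essential. Then $\Ass N=\{\qq\}$. By Lemma \ref{lem:basic} (3), every prime containing $\Ann N$ contains $\qq$. So a power of $\qq$ kills $N$. This contradicts $\ft N=N\neq0$.
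\end{proof}

\subsection{Modules over commutative algebras in tensor categories}\label{ss:alg}
Let $\mathcal V$ be a symmetric tensor category over a field $k$. This means a rigid symmetric monoidal $k$-linear abelian category with objects of finite length, finite-dimensional Hom spaces and $\End(I)=k$. Suppose that it has \emph{moderate growth}: the length of $X^{\otimes n}$ grows at most exponentially for each $X$. The dimension of $\End(X^{\otimes n})$ is at most the length of $(X^\vee\otimes X)^{\otimes n}$. So a nonzero element of some $k\fS_n$ kills $X^{\otimes n}$.

Let $A$ be a commutative ind-algebra in $\mathcal V$ such that the modules $A\otimes X$ with $X\in\mathcal V$ are noetherian. These modules are dualizable and Schur-finite. Hence the category of finitely generated $A$-modules satisfies Setup \ref{setup}. In particular, its Hom ideal torsion-free classes correspond to the sets of prime ideals of $A$.

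\subsection{Mackey functors}
Let $G$ be a finite group, and let $\cC$ be the category of Mackey functors for $G$ with values in finitely generated abelian groups, with the box product \cite{Bouc}. Every object is a quotient of a representable functor $A_X$, where $X$ is a finite $G$-set. These functors are self-dual, and $A_X\otimes A_Y\cong A_{X\times Y}$. The unit is the Burnside functor, and $\End(I)=I(G/G)$ is the Burnside ring.

\begin{prp}
The category $\cC$ satisfies Setup \ref{setup}. If $G\ne1$, it has a tensor torsion class that is not a Serre subcategory.
\end{prp}
\begin{proof}
The object $A_X^{\otimes n}$ is the direct sum of the $A_O$ over the $G$-orbits $O\subseteq X^n$. If $n>|X|$, each orbit is fixed pointwise by a transposition $\tau$. The element $\sum_\sigma\operatorname{sgn}(\sigma)\sigma$ is a left multiple of $1-\tau$. So it kills every $A_O$, and $A_X$ is Schur-finite.

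Let $\ft$ be the content of the identity of $A_{G/1}$. It is nonzero, and it is idempotent by Lemma \ref{lem:content}. It is a quotient of a sum of copies of $A_{G/1}$, so $\ft(G/G)\subseteq\bZ\cdot[G/1]$. Since $[G/1]^2=|G|\,[G/1]$, this subgroup contains no nonzero idempotent when $G\ne1$. Thus $\ft$ is not a direct summand, and Theorem \ref{thm:Serre} applies.
\end{proof}

\subsection{Examples outside Setup \ref{setup}}
\subsubsection{Algebraic stacks}
Corollary \ref{cor:torf} and Proposition \ref{prp:tors} do not require enough dualizable objects. They therefore apply to stacks without the resolution property. For schemes, part (2) below is known \cite[\S5]{CoSt}, while part (1) was obtained in \cite{Sai25,Sai26} under generation hypotheses.

\begin{prp}
Let $X$ be a noetherian algebraic stack, with underlying space $|X|$.
\begin{enua}
\item The Hom ideal torsion-free classes of $\coh X$ correspond bijectively to the subsets of $|X|$.
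\item The tensor torsion classes of $\coh X$ are Serre subcategories, and they correspond bijectively to the specialization-closed subsets of $|X|$.
\end{enua}
\end{prp}
\begin{proof}
The prime ideals of $\mathcal O_X$ are the ideals of the integral closed substacks $Z$. These correspond to the points of the sober space $|X|$ (see \cite[Chapter 5]{LMB}). For the ideal $\pp$ of $Z$, the category $\cN_\pp$ consists of the coherent sheaves on $Z$ that vanish on a dense open substack. A coherent sheaf $M$ on $Z$ is locally free on a dense open substack. So the kernel and cokernel of each $\theta_{M,Y}$, formed on $Z$, lie in $\cN_\pp$. Hence $\cK(\pp)$ is rigid. By Nakayama's lemma on a smooth cover, $\Supp M$ is the usual closed support for every $M\in\coh X$. Apply Corollary \ref{cor:torf} and Proposition \ref{prp:tors}.
\end{proof}

\subsubsection{The second Delannoy category}
Finally, we show that dualizable generators alone do not suffice. Fix a field $k$.

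\begin{fct}[{\cite[\S\S2.2, 2.3, 2.5]{CSn}}]\label{fct:Del}
There is a rigid symmetric monoidal $k$-linear Krull--Schmidt category $\mathcal D$ with the following properties.
\begin{enua}
\item Its indecomposable objects $M_\lambda$ are indexed by the words in the letters $\bullet,\circ$, and $M_\varnothing$ is the unit.
\item Up to scalars, the nonzero morphisms between them are exactly the identities, certain morphisms $d_\lambda\colon M_{\lambda\circ}\to M_\lambda$ and $u_\lambda\colon M_\lambda\to M_{\lambda\bullet}$, and the composites $u_\lambda d_\lambda$.
\item Some linear monoidal functor from $\mathcal D$ to vector spaces kills all $M_\lambda$ with $\lambda\ne\varnothing$.
\item The Yoneda embedding identifies $\mathcal D$ with the projective objects of the category $\cB$ of finite length linear presheaves on $\mathcal D$. The tensor product extends to a right exact symmetric monoidal structure on $\cB$.
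\end{enua}
\end{fct}

\begin{prp}\label{prp:Delannoy}
There is a symmetric monoidal closed noetherian abelian category $\cK$ with simple unit, in which every object is a quotient of a dualizable object, with the following properties.
\begin{enua}
\item The poset $\torf_{\Hom}\cK$ is not isomorphic to a power set.
\item Some tensor torsion class of $\cK$ is not a Serre subcategory.
\end{enua}
\end{prp}
\begin{proof}
The category $\cB$ is closed: for a projective presentation $P_1\to P_0\to M\to0$, the object $[M,N]$ is the kernel of $P_0^\vee\otimes N\to P_1^\vee\otimes N$. Let $P_\lambda$ be the presheaf represented by $M_\lambda$, and let $S_\lambda$ be its simple top. By Fact \ref{fct:Del} (2), the unit $I=P_\varnothing$ has exactly one nonzero proper ideal $\fm$, and $I/\fm=S_\varnothing$.

For a projective $P$, the object $P_\bullet^\vee\otimes P$ has no summand $P_\varnothing$, by Fact \ref{fct:Del} (3). Thus $\Hom(P,P_\bullet\otimes S_\varnothing)=0$, and so $P_\bullet\otimes S_\varnothing=0$. It follows that $\fm S_\bullet=S_\bullet$. Hence $\fm^2\ne0$, the zero ideal is prime, and $\Ann S_\bullet=0$.

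A nonzero morphism $S_\bullet\to P_\lambda$ would give a nonzero $g\colon M_\bullet\to M_\lambda$ with $gd_\bullet=0$. But $g$ is a multiple of the identity or of $u_\bullet$, so this is impossible. Therefore $\Hom(P,[S_\bullet,I])=\Hom(S_\bullet,P^\vee)=0$ for every projective $P$. This means that $[S_\bullet,I]=0$.

Let $\cK$ be the residue category of $\cB$ at the zero ideal, and denote its simple unit again by $I$. Every object of $\cK$ is a quotient of a dualizable object. By Proposition \ref{prp:res}, the nonzero object $S=QS_\bullet$ satisfies $[S,I]=0$.

The Hom ideal torsion-free class $\{N\mid[S,N]=0\}$ contains $I$ but not $S$. Since $\cK$ is its own residue category, Corollary \ref{cor:torf} gives (1). The tensor torsion class $\{M\mid[M,I]=0\}$ contains $S$ but not $I$. A surjection $D\surj S$ from a dualizable object gives $I\inj[S,S]\inj D^\vee\otimes S$. So this class is not closed under subobjects, which proves (2).
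\end{proof}

\end{document}
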